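\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb R}

\begin{document}
\title[Non-negative curvature and uniqueness of the critical point]{Non-negative curvature and the uniqueness of the critical point of semi-stable solutions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an arbitrary surface of non-negative Gaussian curvature, a positive semi-stable solution of $-\Delta u=f(u)$ which vanishes on the boundary of a convex disk has exactly one critical point, and this point is non-degenerate. No symmetry of the metric and no bound on the derivatives of the curvature are needed. We show that this property characterizes non-negative curvature, and that in every dimension $n\ge3$ it fails under positive sectional curvature, already for the torsion function and the first eigenfunction. For positive non-linearities we also allow a negative lower bound on the curvature.
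\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $(M,g)$ be a smooth Riemannian surface with Gaussian curvature $K$. By a \emph{disk} we mean a smooth domain $\Omega\subset M$ whose closure is diffeomorphic to a closed Euclidean disk. We write $\nu$ for its outer unit normal and $k$ for the geodesic curvature of $\partial\Omega$, and we call the disk \emph{convex} if $k\ge0$. We study solutions $u\in C^2(\overline\Omega)$ of
\begin{equation}\label{eq}
\begin{cases}
-\Delta u=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where, throughout the paper, $f\in C^1([0,+\infty))$ and $f(0)\ge0$. A solution is \emph{semi-stable} when
\begin{equation}\label{stab}
Q(\phi):=\int_\Omega\big(|\nabla\phi|^2-f'(u)\phi^2\big)\,dA\ge0\qquad\text{for all }\phi\in H^1_0(\Omega).
\end{equation}
The basic examples are the \emph{torsion function}, for which $f(s)=1$, and the \emph{first Dirichlet eigenfunction}, for which $f(s)=\lambda_1s$.

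\subsection{Discussion}
On which surfaces does convexity of $\Omega$ force $u$ to have a single critical point? The earlier results on this question require the curvature to be constant, or else restrict the metric in ways that go beyond the sign of $K$.

\subsubsection{The first Dirichlet eigenfunction}
The usual route to uniqueness is log-concavity, which holds in convex domains of $\R^n$ \cite{BL} and of $\mathbb S^n$ \cite{LW}. Khan, Nguyen, Tuerkoen and Wei \cite{KNTW} proved it on positively curved surfaces which satisfy an inequality involving the second derivatives of $K$. In $\mathbb H^2$ the first eigenfunction of a convex domain can have two maxima \cite{BCN}; related constructions in variable negative curvature are in \cite{KN}. On a closed surface of positive curvature, the first non-constant eigenfunction can have arbitrarily many local maxima \cite{ZH}.

\subsubsection{The torsion function}
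Its square root is concave in convex planar domains \cite{ML}, in uniformly convex spherical domains \cite{LiW} (see also \cite{KST}), and in small strictly horoconvex domains of the hyperbolic space \cite{ZZ}. Without convexity it can have any number of maxima, even in almost convex planar domains \cite{GG}.

\subsubsection{General non-linearity}
Cabr\'e and Chanillo \cite{CC} proved that a semi-stable solution in a planar domain with $k>0$ has a unique, non-degenerate critical point; vanishing boundary curvature is treated in \cite{DGM}. This is not a consequence of concavity, since the superlevel sets may be non-convex \cite{ZY}. Grossi and Provenzano \cite{GP} obtained the same conclusion in horoconvex domains of $\mathbb H^2$ and in uniformly convex domains of $\mathbb S^2$ of diameter less than $\pi/2$. Gladiali, Grossi and Provenzano \cite{GGP} then replaced these assumptions by a sharp condition, static convexity. Their paper is the starting point of the present one.

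All these proofs differentiate $u$ along Killing fields and study the nodal sets of the resulting solutions of the linearized equation. A general surface has no Killing fields, even locally.

\subsection{Statement of the main results}
Our main result is that the sign of the curvature is enough.

\begin{thm}\label{main}
Let $\Omega$ be a convex disk with $K\ge0$ in $\Omega$. Then every semi-stable solution of \eqref{eq} has exactly one critical point, and this point is a non-degenerate maximum.
\end{thm}

To our knowledge this is new even for the torsion function and for the first eigenfunction. Under these hypotheses their superlevel sets need not be convex (Subsection \ref{nonconvex}). The topological assumption is almost automatic. By the Gauss-Bonnet Theorem, a compact connected surface with non-empty boundary, $K\ge0$ and $k\ge0$ is a disk unless $K\equiv0$ and $k\equiv0$. The exception is necessary, since the torsion function of a flat cylinder has a circle of maxima.

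When $f$ is positive, negative curvature can be compensated by the curvature of the boundary.

\begin{thm}\label{main2}
Let $\Omega$ be a disk, let $f$ be smooth, and let $u$ be a semi-stable solution of \eqref{eq} with $0<a\le f(u)\le b$. Suppose that, for some $\kappa>0$,
\[
K\ge-\kappa^2\ \text{ in }\Omega,\qquad k\ge\kappa\sqrt{b/a}\ \text{ on }\partial\Omega .
\]
Then $u$ has exactly one critical point, which is non-degenerate. In particular this holds for the torsion function whenever $K\ge-1$ and $k\ge1$.
\end{thm}

In $\mathbb H^2$ the condition $k\ge1$ is horoconvexity. We do not know whether $K\ge-1$ and $k\ge1$ suffice for every $f$. We also point out that in $\mathbb S^2$ and $\mathbb H^2$ the results of \cite{GGP} cover some domains which are not covered here.

The next theorem answers the question asked above.

\begin{thm}\label{char}
For a Riemannian surface $M$ the following are equivalent:
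\begin{enumerate}[a)]
\item $K\ge0$ on $M$;
\item for every convex disk in $M$ and every $f$, each semi-stable solution of \eqref{eq} has exactly one critical point;
\item the torsion function of every convex disk in $M$ has exactly one critical point;
\item the first eigenfunction of every convex disk in $M$ has exactly one critical point.
\end{enumerate}
\end{thm}

Finally, the phenomenon is two-dimensional, even for the two linear problems.

\begin{thm}\label{dim}
For every $n\ge3$ the closed $n$-dimensional ball carries a smooth metric with positive sectional curvature and strictly convex boundary, for which the torsion function and the first Dirichlet eigenfunction each attain their maximum at two or more points.
\end{thm}

\subsection{Strategy of the proof}
Consider the classical $P$-function $P=\frac12|\nabla u|^2+\int_0^uf$ (see \cite{Sp}), whose gradient is the auxiliary field of \cite{GP}. Away from the critical points, $X=\nabla P/|\nabla u|^2$ satisfies $\dv X=K$, and $\langle X,\nu\rangle=-k$ on $\partial\Omega$. Testing \eqref{stab} with $|\nabla u|\eta$, as Sternberg and Zumbrun \cite{SZ} did, gives
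\begin{equation}\label{SZ}
\int_\Omega|\nabla u|^2|X|^2\eta^2\le\int_\Omega|\nabla u|^2|\nabla\eta|^2 .
\end{equation}
These facts are known. The new point is the construction of a function $\eta$ which is incompatible with \eqref{SZ} when $u$ has $N\ge1$ saddles.
\begin{itemize}
\item[$i)$] Each saddle is a source of $X$ with flux $2\pi$. Since $K\ge0$ and $k\ge0$, none of this flux is lost, and all of it reaches the $N+1$ extrema of $u$.
\item[$ii)$] We group the flow lines into finitely many strips, which form a plane graph with $2N+1$ vertices. Its dual graph, with lengths measured by the flux, has at most $2N$ independent cycles and total length as close to $2\pi N$ as we wish.
\item[$iii)$] A metric graph with length $\pi$ per independent cycle carries a function which vanishes at a given vertex and has weighted Rayleigh quotient at most $1$. Pulling it back to $\Omega$ gives equality in \eqref{SZ} in the limit, and this contradicts the strong maximum principle.
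\item[$iv)$] If $K\not\equiv0$, a degenerate critical point can be turned into a saddle by perturbing $\nabla u$ among vector fields which need not be gradients. For this reason we carry out $i)$--$iii)$ for a class of vector fields.
\end{itemize}

Section \ref{pre} contains the identities for vector fields and the lemma on metric graphs. Theorems \ref{main} and \ref{main2} are proved in Sections \ref{proof} and \ref{proof2}, and Theorems \ref{char} and \ref{dim} in Section \ref{opt}. Section \ref{examples} gives two examples.

\section{Preliminaries and notation}\label{pre}

In Sections \ref{pre} and \ref{proof}, $u$ is a semi-stable solution of \eqref{eq} in a disk $\Omega$. We orient $\Omega$ and denote by $\perp$ the rotation by $\pi/2$. The scalar curl is normalized by $\curl(Y^\perp)=\dv Y$, so that $\dv(Y^\perp)=-\curl Y$.

\subsection{The linearized operators}
By elliptic regularity $u\in W^{3,s}(\Omega)$ for all $s<\infty$. Since $f(0)\ge0$, Hopf's lemma gives $\nabla u=-|\nabla u|\nu\ne0$ on $\partial\Omega$.

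\begin{lemma}\label{pos}
If $0\le\phi\in H^1_0(\Omega)$ and $Q(\phi)\le0$, then either $\phi\equiv0$, or $\phi$ is continuous and positive in $\Omega$.
\end{lemma}
\begin{proof}
By \eqref{stab}, $\phi$ minimizes $Q$, so $-\Delta\phi=f'(u)\phi$. Apply elliptic regularity and the strong maximum principle.
\end{proof}

On vector fields we use the symmetric operator
\[
\mathcal LY=-\Delta Y+(K-f'(u))Y,\qquad\Delta=\operatorname{tr}\nabla^2 .
\]
It commutes with $\perp$. The Bochner identity $\Delta\nabla u=\nabla\Delta u+K\nabla u$ gives $\mathcal L\nabla u=0$.

\subsection{Vector fields}
We call a vector field $Y$ \emph{regular} if it belongs to $W^{2,s}(\Omega)$ for all $s<\infty$. It is then of class $C^{1,\alpha}(\overline\Omega)$ for all $\alpha<1$. A zero $p$ of $Y$ is \emph{non-degenerate} if $\det\nabla Y(p)\ne0$, and its index ${\rm Ind}_pY$ is then the sign of this determinant. A non-degenerate zero of index $-1$ is a \emph{saddle}. We set
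\[
\rho=|Y|,\qquad\Omega^*=\Omega\cap\{\rho>0\},\qquad V_Y=\nabla_YY-(\dv Y)Y,\qquad X_Y=\rho^{-2}V_Y .
\]

\begin{lemma}\label{ident}
Let $Y$ be regular and let $h=\mathcal LY$.
\begin{enumerate}[(i)]
\item $\dv V_Y=K\rho^2-2\det\nabla Y$ and $\curl V_Y=-\langle h,Y^\perp\rangle$.
\item $\dv X_Y=K$ in $\Omega^*$.
\item If $p$ is a non-degenerate zero, then $V_Y=-\det\nabla Y(p)\,x+o(|x|)$ in normal coordinates $x$ centered at $p$. The outward flux of $X_Y$ through the boundary of a small $C^1$ disk $D\ni p$ is $\int_DK\,dA-2\pi\,{\rm Ind}_pY$.
\item If $Y=\nabla u$ on $\partial\Omega$, then $\langle X_Y,\nu\rangle=-k$ on $\partial\Omega$.
\item For every Lipschitz function $\eta$ with compact support in $\Omega^*$,
\[
Q(\rho\eta)=\int_\Omega\rho^2\big(|\nabla\eta|^2-(|X_Y|^2+K)\eta^2\big)+\int_\Omega\langle h,Y\rangle\eta^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\nabla Y$. The Ricci identity gives $\dv V_Y=\operatorname{tr}(A^2)-(\operatorname{tr}A)^2+K\rho^2$, which is the first formula in (i). In $\Omega^*$ put $E_1=Y/\rho$, $E_2=E_1^\perp$ and $\omega=\langle\nabla E_1,E_2\rangle$. We identify one-forms with vector fields. Then
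\[
V_Y=\rho^2\big(\omega(E_1)E_2-\omega(E_2)E_1\big),\qquad\text{that is,}\qquad X_Y=\omega^\perp .
\]
Hence $V_Y=j^\perp$ in all of $\Omega$, where $j=\langle\nabla Y,Y^\perp\rangle$. It follows that $\curl V_Y=\dv j=\langle\Delta Y,Y^\perp\rangle=-\langle h,Y^\perp\rangle$.

Let $\omega_0$ be the connection form of a smooth positive orthonormal frame on $\overline\Omega$, so that $d\omega_0=-K\,dA$. Then $\omega=d\vartheta+\omega_0$, where $\vartheta$ is the locally defined angle of $Y$ in this frame. This gives (ii). It also gives the flux in (iii), which equals $-\int_{\partial D}\omega$. The expansion in (iii) follows from $A^2-(\operatorname{tr}A)A=-(\det A)I$. In (iv) we have $E_1=-\nu$ along $\partial\Omega$, so $\langle X_Y,\nu\rangle=\omega(E_2)=-k$.

For (v), test $\mathcal LY=h$ with $\eta^2Y$ and use $|\nabla Y|^2=|\nabla\rho|^2+\rho^2|X_Y|^2$. This yields
\[
\int_\Omega\eta^2|\nabla\rho|^2+2\rho\eta\langle\nabla\rho,\nabla\eta\rangle+\big(|X_Y|^2+K-f'(u)\big)\rho^2\eta^2=\int_\Omega\langle h,Y\rangle\eta^2,
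\]
and it remains to expand $Q(\rho\eta)$.
\end{proof}

\subsection{Three classical theorems}
We use the following results.
\begin{itemize}
\item \emph{Poincar\'e-Hopf Theorem} \cite{Mi}. If a $C^1$ vector field on a disk has isolated zeros and is transversal to the boundary, then the indices of its zeros add up to $1$.
\item \emph{Unique continuation} \cite{Ar}. A $W^{2,2}_{\rm loc}$ solution of $\mathcal LY=0$ in a connected open set which vanishes on a non-empty open subset vanishes identically.
\item \emph{Hartman-Wintner Theorem} \cite{HW}. Let $v\not\equiv0$ solve $\Delta v+cv=0$ in a planar domain, with $c$ continuous. If $v(0)=0$ and $\nabla v(0)=0$, then $v=H+o(|x|^m)$, where $H\not\equiv0$ is a homogeneous harmonic polynomial of degree $m\ge2$.
\end{itemize}

\subsection{An inequality on metric graphs}
Let $\Gamma$ be a finite connected metric graph, with loops and multiple edges allowed. We denote by $|\Gamma|$ its total length and by $b(\Gamma)=\#\{\text{edges}\}-\#\{\text{vertices}\}+1$ its first Betti number. A \emph{balanced weight} $w$ assigns a positive number to each edge in such a way that, for some orientation of the edges, the incoming and the outgoing weights have the same sum at every vertex. In particular, the weight of a half-edge at a vertex is at most the sum of the weights of the other half-edges at that vertex.

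\begin{lemma}\label{graph}
Let $w$ be a balanced weight on $\Gamma$ and let $o$ be a vertex. Suppose that $|\Gamma|>2r\,b(\Gamma)$ for some $r>0$, and put $\mu=\pi/(2r)$. Then there is a Lipschitz function $\xi:\Gamma\to[0,1]$ with $\xi(o)=0$, $\max\xi=1$, $|\xi'|\le\mu$ and
\[
\int_\Gamma w\,\xi'^2\le\mu^2\int_\Gamma w\,\xi^2 .
\]
\end{lemma}
\begin{proof}
Among the connected subgraphs containing $o$, choose $\Lambda$ which minimizes $|\Lambda|-2r\,b(\Lambda)$. This quantity is zero for $\{o\}$ and positive for $\Gamma$, so $\Lambda\ne\Gamma$. Let $d=\dist(\cdot,\Lambda)$. Outside $\Lambda$ this function is piecewise linear with slopes $\pm1$.

We claim that at a point $x$ with $0<d(x)<r$ there is only one direction in which $d$ decreases. Otherwise there are two shortest paths from $x$ to $\Lambda$ with different initial directions. Their union with $\Lambda$ is a connected subgraph $\Lambda'$ with $|\Lambda'|<|\Lambda|+2r$. The second path leaves the union of $\Lambda$ and the first path at $x$, and later returns to it. Hence $b(\Lambda')\ge b(\Lambda)+1$, which contradicts the choice of $\Lambda$.

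For $t\in(0,r)$ different from the values of $d$ at the vertices, set $S(t)=\sum_{d(x)=t}w(x)$. By the claim, $S$ changes only when $t$ crosses the level of a vertex. There the weight of the only descending half-edge is replaced by the sum of the weights of the others. So $S$ is non-decreasing. It is positive near $0$ because $\Lambda\ne\Gamma$, and therefore $\max d\ge r$.

Take $\xi=\sin(\mu\min\{d,r\})$. Discarding the set $\{d\ge r\}$, where the integrand is negative, we obtain
\[
\int_\Gamma w(\xi'^2-\mu^2\xi^2)\le\mu^2\int_0^rS(t)\cos\frac{\pi t}r\,dt
=\mu^2\int_0^{r/2}\big(S(t)-S(r-t)\big)\cos\frac{\pi t}r\,dt\le0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main} (uniqueness of the critical point)}\label{proof}

In this section $K\ge0$ and $k\ge0$.

\subsection{The auxiliary vector field $X$}\label{aux}

\begin{defn}
Let $Y$ be a regular vector field, let $P\in C^2(\overline\Omega)$, and put $X=\rho^{-2}\nabla P$ in $\Omega^*$. The pair $(Y,P)$ is \emph{admissible} if:
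\begin{itemize}
\item[(A1)] $Y=\nabla u$ on $\partial\Omega$, and all zeros of $Y$ are non-degenerate;
\item[(A2)] $\nabla P=V_Y$ near the zeros of $Y$, and $\partial_\nu P\le0$ on $\partial\Omega$;
\item[(A3)] $\dv X\ge0$ in $\Omega^*$;
\item[(A4)] $Q(\rho\eta)\le\int_\Omega\rho^2(|\nabla\eta|^2-|X|^2\eta^2)$ for every Lipschitz $\eta$ with compact support in $\Omega^*$.
\end{itemize}
\end{defn}

If all critical points of $u$ are non-degenerate, then $Y=\nabla u$ and $P=\frac12|\nabla u|^2+\int_0^uf$ form an admissible pair. Indeed $\nabla P=V_Y$, and Lemma \ref{ident} applies with $h=0$. That lemma also shows that $\Delta P\in C^{0,\alpha}(\overline\Omega)$ and $\partial_\nu P=-k|\nabla u|^2\in C^{1,\alpha}(\partial\Omega)$. So $P\in C^{2,\alpha}(\overline\Omega)$, by Schauder theory for the Neumann problem.

\begin{proposition}\label{nosaddle}
If $(Y,P)$ is admissible, then $Y$ has no saddles.
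\end{proposition}

The proof occupies Subsections \ref{flux}--\ref{test}. We suppose that $Y$ has $N\ge1$ saddles. By the Poincar\'e-Hopf Theorem it then has $2N+1$ zeros in all.

\subsection{The flux grows along the orbits leaving a saddle}\label{flux}
Let $\Phi_t$ be the flow of the $C^1$ field $\nabla P$. Near the boundary, (A2) gives $\langle\nabla P,\nabla d\rangle\ge-{\rm const}\cdot d$, where $d=\dist(\cdot,\partial\Omega)$. By Gronwall's lemma, an orbit starting in $\Omega$ stays in $\Omega$ for all $t\ge0$.

By Lemma \ref{ident}(iii), the saddles of $Y$ are sources of the flow and the other zeros of $Y$ are sinks. Near each zero, both $\rho$ and $|\nabla P|$ are comparable to the distance from it. Hence
\begin{equation}\label{bounded}
\rho|X|\ \text{ is bounded in }\Omega^*.
\end{equation}

Around the saddles choose small, pairwise disjoint closed geodesic disks, in which $\nabla P=V_Y$ and the radial component of $\nabla P$ is at least a positive multiple of the radius. Let $C$ be the union of their boundaries, with counterclockwise arc-length parameter $\sigma$. In backward time, the orbit of a point of $C$ stays in its disk and tends to the saddle at a uniform exponential rate. In forward time it never enters any of the disks. Thus $(t,\sigma)\mapsto\Phi_t(\sigma)$ is a $C^1$ diffeomorphism of $\R\times C$ onto an open set $\mathcal U\subset\Omega^*$.

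Define the flux density $m(t,\sigma)=\langle X^\perp,\partial_\sigma\Phi_t(\sigma)\rangle>0$. In the coordinates $(t,\sigma)$ we have
\begin{equation}\label{coord}
\langle X^\perp,\cdot\rangle=m\,d\sigma,\qquad dA=\rho^2m\,dt\wedge d\sigma .
\end{equation}
Liouville's formula reads $\partial_t(\rho^2m)=(\Delta P)\rho^2m$. Equivalently,
\[
\partial_tm=(\rho^2\dv X)\,m\ge0 .
\]
For $t\le0$ we have $\dv X=K$, and $\rho$ decays exponentially as $t\to-\infty$. So $m(t,\cdot)$ converges uniformly, as $t\to-\infty$, to a positive continuous function $m_0$, and $m_0\le m$. The integral of $m(t,\cdot)$ over a component of $C$ is the flux of $X$ through the image of that component under $\Phi_t$. By Lemma \ref{ident}(iii), $m_0$ has integral $2\pi$ on each component.

We reparametrize each component of $C$ by $\theta\in\R/2\pi\mathbb Z$, with $d\theta=m_0\,d\sigma$, and we extend $\theta$ to $\mathcal U$ as a constant along the orbits. By \eqref{coord}, $\nabla\theta=(m_0/m)X^\perp$. Hence $|\nabla\theta|\le|X|$ and $dP\wedge d\theta=\rho^2|X||\nabla\theta|\,dA$. This gives the two inequalities on which the proof rests:
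\begin{equation}\label{key}
\rho^2|\nabla\theta|^2\,dA\ \le\ dP\wedge d\theta\ \le\ \rho^2|X|^2\,dA\qquad\text{in }\mathcal U .
\end{equation}

\subsection{Almost every orbit leaving a saddle ends at a zero of index $1$}
By \eqref{coord},
\[
\int_C\int_\R\rho^2(\Phi_t(\theta))\,dt\,d\theta\le{\rm Area}(\Omega),
\]
so the inner integral is finite for almost every $\theta$. The function $t\mapsto\rho^2(\Phi_t(\theta))$ has bounded derivative, so for such $\theta$ it tends to $0$ as $t\to+\infty$. Since $Y$ has finitely many zeros, the orbit converges to one of them. This zero is not a source, so it has index $1$.

Fix $r\in[\pi/4,\pi/2)$. The basins of the zeros of index $1$ are open, and they cover a subset of $C$ of $\theta$-measure $2\pi N$. We can therefore choose finitely many pairwise disjoint closed arcs $I_e\subset C$, indexed by $e\in E$, each contained in a single basin, whose $\theta$-lengths are positive and satisfy
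\begin{equation}\label{length}
\sum_{e\in E}|I_e|>4rN .
\end{equation}
Let $R_e$ be the strip formed by the orbits through $I_e$. These orbits go from a saddle $p_e$ to a zero $q_e$ of index $1$, and the convergence is uniform because $I_e$ is compact. So the strips are pairwise disjoint and $\overline{R_e}=R_e\cup\{p_e,q_e\}\subset\Omega$. Moreover,
\begin{equation}\label{rect}
(P,\theta):R_e\longrightarrow\big(P(p_e),P(q_e)\big)\times I_e
\end{equation}
is a $C^1$ diffeomorphism. We set $w_e=P(q_e)-P(p_e)>0$.

\subsection{The dual graph has at most $2N$ independent cycles}
Let $\gamma_e$ be the orbit through the midpoint of $I_e$. The $2N+1$ zeros of $Y$ and the arcs $\gamma_e$ form a plane graph $\Sigma\subset\Omega$, possibly disconnected. Its faces are the components of $\overline\Omega\setminus\Sigma$. Let $o$ be the face containing $\partial\Omega$.

Each of the two halves of $R_e\setminus\gamma_e$ is connected and misses $\Sigma$, so it lies in a single face. We call $F_e^+$ the face containing the half where $\theta$ is larger, and $F_e^-$ the face containing the other half. They lie to the left and to the right of $\gamma_e$ respectively, and they may coincide.

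Let $\Gamma$ be the dual graph of $\Sigma$, metrized as follows. Its vertices are the faces. Its edges are the intervals $I_e$ with length element $d\theta$, and $I_e$ runs from $F_e^-$ to $F_e^+$. Like the dual of any plane graph, $\Gamma$ is connected. If $\Sigma$ has $c\ge1$ components, Euler's formula gives
\begin{equation}\label{betti}
b(\Gamma)=\#E-\#\{\text{faces}\}+1=2N+1-c\le2N .
\end{equation}
For each face $F$, the chain $\sum_{F_e^+=F}\gamma_e-\sum_{F_e^-=F}\gamma_e$ is the part of the oriented boundary of $F$ which lies in $\Sigma$. It is a sum of closed walks, so the total increment of $P$ along it is zero:
\[
\sum_{F_e^+=F}w_e=\sum_{F_e^-=F}w_e .
\]
Thus $w$ is a balanced weight on $\Gamma$.

\subsection{An admissible pair has no saddles}\label{test}
By \eqref{length} and \eqref{betti} we have $|\Gamma|>2r\,b(\Gamma)$. Let $\xi$ be the function of Lemma \ref{graph}; here $\mu=\pi/(2r)\in(1,2]$. Define $\eta:\Omega^*\to[0,1]$ by
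\[
\eta=\xi|_{I_e}\circ\theta\ \text{ in }R_e,\qquad\eta=\xi(F)\ \text{ in }F\setminus\bigcup_eR_e\ \text{ for each face }F .
\]
A small $(t,\theta)$-rectangle around a point on a side of $R_e$ lies in the corresponding face $F_e^\pm$ and meets no other strip. In it, $\eta$ is a Lipschitz function of $\theta$. Hence $\eta$ is locally Lipschitz in $\Omega^*$, and $|\nabla\eta|\le2|X|$. Also $\eta=\xi(o)=0$ near $\partial\Omega$.

By \eqref{bounded}, $\phi_r=\rho\eta$ extends to a Lipschitz function on $\overline\Omega$, with Lipschitz constant independent of $r$. Since $\max\xi=1$, we have
\begin{equation}\label{nontriv}
0\le\phi_r\le\rho,\qquad\max\phi_r\ge\min_C\rho>0 .
\end{equation}

Inequality (A4) holds for this $\eta$. To see it, multiply $\eta$ by a cut-off $\chi_\delta$ which vanishes within distance $\delta$ of the zeros of $Y$, equals $1$ beyond distance $2\delta$, and satisfies $|\nabla\chi_\delta|\le1/\delta$. Then $\rho|\nabla\chi_\delta|$ is uniformly bounded, and we let $\delta\to0$ by dominated convergence.

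Outside the strips $\nabla\eta=0$. So (A4), \eqref{key}, \eqref{rect} and Lemma \ref{graph} give
\begin{align*}
Q(\phi_r)&\le\sum_e\int_{R_e}\rho^2\big(\xi'(\theta)^2|\nabla\theta|^2-\xi(\theta)^2|X|^2\big)\,dA
\le\sum_e\int_{R_e}(\xi'^2-\xi^2)\,dP\wedge d\theta\\
&=\int_\Gamma w\,(\xi'^2-\xi^2)\le(\mu^2-1)\int_\Gamma w\,\xi^2\le2\pi N(\mu^2-1)(\max P-\min P).
\end{align*}
Now let $r\to\pi/2$, so that $\mu\to1$. Along a subsequence, $\phi_r$ converges to some $\phi$, uniformly and weakly in $H^1_0(\Omega)$. Then $Q(\phi)\le0$. By \eqref{nontriv}, $\phi$ is non-negative, is not identically zero, and vanishes at the zeros of $Y$. This contradicts Lemma \ref{pos} and proves Proposition \ref{nosaddle}.\qed

\subsection{If $K\equiv0$, then $\det\nabla^2u>0$ at every critical point}\label{flat}
In this case non-degeneracy follows from the nodal argument of \cite{CC}, which we recall in a form that allows $k$ to vanish. The flat disk $\Omega$ has a parallel frame. Suppose that $p$ is a degenerate critical point, and choose a parallel unit field $T$ with $\nabla^2u(p)T=0$. Then $v=\langle\nabla u,T\rangle$ solves $-\Delta v=f'(u)v$, with $v(p)=0$ and $\nabla v(p)=0$.

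Along $\partial\Omega$ the angle from $T$ to $\nu$ is non-decreasing, with total increment $2\pi$. Hence each of the sets $\{v>0\},\{v<0\}\subset\overline\Omega$ meets $\partial\Omega$ in a single non-empty arc. Every component $D$ of either set meets $\partial\Omega$. Otherwise $|v|\mathbf 1_D\in H^1_0(\Omega)$ and $Q(|v|\mathbf 1_D)=0$, contrary to Lemma \ref{pos}, since $v(p)=0$. So both sets are connected.

By the Hartman-Wintner Theorem there are four short segments issuing from $p$ on which the signs of $v$ alternate. Joining the two positive ones inside $\{v>0\}$, we obtain a Jordan curve in $\{v>0\}\cup\{p\}$ which separates the two negative ones. This is a contradiction.

Thus all critical points are non-degenerate, and Proposition \ref{nosaddle} applies to $Y=\nabla u$.

\subsection{If $K\not\equiv0$, then $\det\nabla^2u>0$ at every critical point}\label{curved}
We first note that the Dirichlet problem for $\mathcal L$ is uniquely solvable. If $Y\in H^1_0$ and $\mathcal LY=0$, the inequality $|\nabla|Y||\le|\nabla Y|$ gives $Q(|Y|)+\int_\Omega K|Y|^2\le0$. So $Q(|Y|)=0$ and $Y$ vanishes where $K>0$, and Lemma \ref{pos} gives $Y\equiv0$. By the Fredholm alternative and $L^s$ estimates, $\mathcal L$ has a bounded inverse $\mathcal G:L^s\to W^{2,s}\cap H^1_0$ for $2\le s<\infty$.

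By unique continuation, $\nabla u$ does not vanish on any open set. So there is an open coordinate square $U\Subset\Omega$ such that $K>0$ and $\nabla u\ne0$ on $\overline U$. Let
\[
\mathcal H=\Big\{h\in C_c^\infty(U;TM):\int_U\langle h,(\nabla u)^\perp\rangle\,dA=0\Big\},\qquad Y_h=\nabla u+\mathcal Gh .
\]
The next lemma is proved by the duality argument familiar from Runge approximation \cite{La}.

\begin{lemma}\label{jets}
For every $p\in\Omega\setminus\overline U$, the map $h\mapsto(\mathcal Gh(p),\nabla\mathcal Gh(p))$ sends $\mathcal H$ onto $T_pM\times{\rm End}(T_pM)$.
\end{lemma}
\begin{proof}
Let $\mathcal F(Z)$ be a linear function of $(Z(p),\nabla Z(p))$ such that $\mathcal F(\mathcal Gh)=0$ for all $h\in\mathcal H$. We must show that $\mathcal F=0$. There is $c\in\R$ such that $\mathcal F(\mathcal Gh)=c\int\langle h,(\nabla u)^\perp\rangle$ for all $h\in C_c^\infty(U;TM)$. Since $W^{2,4}\subset C^1$, there is also $G\in L^{4/3}$ with $\mathcal F(\mathcal Gh)=\int\langle G,h\rangle$ for all $h\in L^4$.

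The field $G'=G-c(\nabla u)^\perp$ vanishes in $U$. Since $\mathcal L(\nabla u)^\perp=0$, it satisfies
\[
\int_\Omega\langle G',\mathcal LZ\rangle=\mathcal F(Z)\qquad\text{for all }Z\in C_c^\infty(\Omega;TM).
\]
Thus $\mathcal LG'=0$ in $\Omega\setminus\{p\}$, where $G'\in W^{2,2}_{\rm loc}$ by elliptic regularity. Unique continuation gives $G'=0$ almost everywhere, and so $\mathcal F=0$.
\end{proof}

Suppose now that $p$ is a critical point of $u$ with $\det\nabla^2u(p)\le0$. The following two steps contradict Proposition \ref{nosaddle}.

\smallskip
\emph{Step 1. Some finite-dimensional subspace $\mathcal H_0\subset\mathcal H$ contains arbitrarily small $h$ such that $Y_h$ satisfies {\rm(A1)} and has a saddle.}

Diagonalizing $\nabla^2u(p)$, we find an endomorphism $A$ with $\det(\nabla^2u(p)+tA)<0$ for all small $t>0$. By Lemma \ref{jets} there is $h_0\in\mathcal H$ with $\mathcal Gh_0(p)=0$ and $\nabla\mathcal Gh_0(p)=A$. Then $p$ is a saddle of $Y_{th_0}$ for small $t>0$.

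The critical set of $u$ is a compact subset of $\Omega\setminus\overline U$. By Lemma \ref{jets} and compactness, there are an open neighborhood $O$ of this set and a finite-dimensional subspace $\mathcal H_0\ni h_0$ such that $h\mapsto\mathcal Gh(x)$ maps $\mathcal H_0$ onto $T_xM$ for all $x\in O$. Hence $\{(x,h)\in O\times\mathcal H_0:Y_h(x)=0\}$ is a $C^1$ manifold of the same dimension as $\mathcal H_0$. By Sard's theorem for its projection to $\mathcal H_0$, the zeros of $Y_h$ in $O$ are non-degenerate for almost every $h$. For small $h$ there are no zeros outside $O$. Since saddles persist under $C^1$-small perturbations, it suffices to take such an $h$ close enough to $th_0$.

\smallskip
\emph{Step 2. If $h\in\mathcal H_0$ is small and $Y=Y_h$ satisfies {\rm(A1)}, then $(Y,P)$ is admissible for some $P$.}

Fix a norm $|h|$ on $\mathcal H_0$. With $Z=\mathcal Gh$, integration by parts gives $\int\langle\mathcal LZ,Z^\perp\rangle=\int\sum_i\langle\nabla_iZ,(\nabla_iZ)^\perp\rangle=0$. Together with the definition of $\mathcal H$, this shows that $\langle h,Y^\perp\rangle$ has integral zero.

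There is therefore a field $B$, compactly supported in $U$, with
\[
\curl B=\langle h,Y^\perp\rangle,\qquad\|B\|_{C^{1,\alpha}}=O(|h|).
\]
Explicitly, write $\langle h,Y^\perp\rangle dA=a\,dx\wedge dy$ on $U=(0,1)^2$, let $\bar a(y)=\int_0^1a\,dx$, and fix $\beta\in C_c^\infty(0,1)$ with integral $1$. Then take $B$ dual to the one-form
\[
\Big(\int_0^x\big(a(s,y)-\beta(s)\bar a(y)\big)ds\Big)dy-\beta(x)\Big(\int_0^y\bar a(s)\,ds\Big)dx .
\]

By Lemma \ref{ident}(i) the field $V_Y+B$ is curl-free in the disk $\Omega$, so it equals $\nabla P$ for some $P$. We have
\[
\Delta P=K\rho^2-2\det\nabla Y+\dv B\in C^{0,\alpha}(\overline\Omega),\qquad\partial_\nu P=-k|\nabla u|^2\le0 .
\]
Hence $P\in C^{2,\alpha}(\overline\Omega)$, as in Subsection \ref{aux}. For small $h$, $\rho$ is bounded away from zero on $\overline U$, so (A2) holds.

Outside a compact subset of $U$ we have $X=X_Y$ and $h=0$. In $U$ we have $X=X_Y+\rho^{-2}B$, and so
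\[
\dv X=K+O(|h|),\qquad|X|^2+\rho^{-2}\langle h,Y\rangle=|X_Y|^2+O(|h|).
\]
Since $\min_{\overline U}K>0$, both error terms are smaller than $K$ in absolute value when $h$ is small. Then (A3) and (A4) follow from Lemma \ref{ident}(ii) and (v).

\subsection{Application of Poincar\'e-Hopf and conclusion}
By Subsections \ref{flat} and \ref{curved}, every zero of $\nabla u$ is non-degenerate and has index $1$. The indices add up to $1$, so there is exactly one zero. It is the point where $u$ attains its maximum. This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{main2} (curvature bounded from below)}\label{proof2}

Since Theorem \ref{main} allows variable curvature, we may apply it to a metric built from the solution itself.

Let $k_0=\kappa\sqrt{b/a}\ge\kappa$ and $d=\dist(\cdot,\partial\Omega)$. The Laplacian comparison theorem for the distance from the boundary \cite{Ka} states that $K\ge-k_0^2$ and $k\ge k_0$ imply $\Delta d\le-k_0$ in the sense of distributions. As $-\Delta u\le b$, the maximum principle gives $u\le bd/k_0$. Hence $|\nabla u|\le b/k_0$ on $\partial\Omega$.

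Put $c=\kappa^2/a$ and $\tilde g=e^{2cu}g$. This metric is smooth on $\overline\Omega$, and its curvatures satisfy
\[
\tilde K=e^{-2cu}\big(K+cf(u)\big)\ge0,\qquad\tilde k=k-c|\nabla u|\ge k_0-\frac{\kappa^2b}{ak_0}=0 .
\]
Moreover $-\Delta_{\tilde g}u=\tilde f(u)$ with $\tilde f(s)=e^{-2cs}f(s)$. The stability form of this equation is
\[
\int_\Omega\big(|\nabla\phi|^2-e^{2cu}\tilde f'(u)\phi^2\big)\,dA=Q(\phi)+2c\int_\Omega f(u)\phi^2\,dA\ge0 .
\]
So Theorem \ref{main} applies in $(\Omega,\tilde g)$. Critical points and their non-degeneracy do not depend on the metric, and the proof is complete.\qed

\section{Optimality of the assumptions on the curvature and on the dimension}\label{opt}

\subsection{Proof of Theorem \ref{char}}
Theorem \ref{main} gives a)$\Rightarrow$b), and b) implies c) and d). We show that c) and d) both fail if $K<0$ at some point. As in \cite{BCN,KN,GGP}, we use thin domains around a geodesic.

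Take Fermi coordinates along a short geodesic segment $\{|x|\le\ell,\ y=0\}$ on which $K<0$. Then
\[
g=J^2dx^2+dy^2,\qquad J=1-\tfrac12K(x,0)y^2+O(y^3).
\]
Let $\bar h$ be smooth and concave on $[-\ell,\ell]$, with $\bar h=1$ on $[-\ell/2,\ell/2]$ and $\bar h(\pm\ell)=0$. Let $\chi\in C_c^\infty(-\ell/8,\ell/8)$ satisfy $0\le\chi\le\chi(0)=1$. For $s\in[0,1]$ set
\[
h_s(x)=\bar h(x)+\varepsilon(1-s)\chi(x+\ell/4)+\varepsilon s\,\chi(x-\ell/4),\qquad\Omega_s=\{|x|<\ell,\ y^2<\delta^2h_s(x)\}.
\]
The inequality
\begin{equation}\label{conv}
2h'^2-4hh''-8K(x,0)h^2>0\qquad\text{on }[-\ell,\ell]
\end{equation}
holds for $h=\bar h$. We fix $\varepsilon>0$ so small that it holds for every $h_s$. The estimates below, as $\delta\to0$, are uniform in $s$.

\smallskip
\emph{Convexity.} In the coordinates $(x,z)$, $z=y/\delta$, we have $\Gamma^z_{xx}=-JJ_y/\delta\to K(x,0)z$, and the other Christoffel symbols tend to $0$. So the Hessian of $z^2-h_s(x)$ tends to $2dz^2-(h_s''+2K(x,0)z^2)dx^2$. On the vector $2z\partial_x+h_s'\partial_z$, which is tangent to $\partial\Omega_s$, this limit equals the left-hand side of \eqref{conv}. Thus $\Omega_s$ is a disk with $k>0$ for small $\delta$.

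\smallskip
\emph{The torsion function.} The function $v=\frac12(\delta^2h_{1/2}(x)-y^2)$ vanishes on $\partial\Omega_{1/2}$, and $-\Delta v=1+O(\delta^2)$. By comparison, the torsion function of $\Omega_{1/2}$ is $(1+O(\delta^2))v$. Its values at $(\pm\ell/4,0)$ exceed its maximum on $\{x=0\}$. So it has a local maximum on each side of $\{x=0\}$.

\smallskip
\emph{The first eigenfunction.} Let $u_s$ be the first eigenfunction of $\Omega_s$, with $\max u_s=1$. Put $\alpha=\frac\pi2(1+\varepsilon/4)^{-1/2}$. Since $\max h_s\ge1+\varepsilon/2$, the domain contains a coordinate rectangle of fixed length and half-height $\delta\sqrt{1+\varepsilon/3}$. Hence $\delta^2\lambda_1(\Omega_s)\le\alpha^2-2\beta^2$ for some fixed $\beta>0$ and all small $\delta$.

Choose $\sigma>0$ such that $h_s(x_0)\le1$ implies $h_s(x)\le1+\varepsilon/8$ for $|x-x_0|\le\sigma$. For such a point $x_0$ consider
\[
\psi=\cos(\alpha y/\delta)\cosh(\beta(x-x_0)/\delta)\qquad\text{in }\Omega_s\cap\{|x-x_0|<\sigma\}.
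\]
The cosine is bounded below by a positive constant there, and
\[
-\Delta\psi=\delta^{-2}\big(\alpha^2-\beta^2+O(\delta^2)\big)\psi>\lambda_1(\Omega_s)\psi .
\]
So $u_s/\psi$ has no interior maximum, and $u_s\le{\rm const}/\cosh(\beta\sigma/\delta)<1$ on $\{x=x_0\}$.

Thus, for a fixed small $\delta$, the global maximum points of $u_s$ lie in $\{h_s(x)>1\}$. They never lie on $\{x=0\}$. They lie in $\{x<0\}$ for $s=0$ and in $\{x>0\}$ for $s=1$. Since $u_s$ depends continuously on $s$, the set of $s$ with a global maximum in $\{x\le0\}$ is closed, and so is the corresponding set for $\{x\ge0\}$. These two non-empty sets cover $[0,1]$, so they intersect. For such an $s$, the function $u_s$ has two maxima.\qed

\subsection{Proof of Theorem \ref{dim}}
We build a long convex tube whose middle section has smaller torsion function and larger first eigenvalue than some other section.

Let $\zeta=(x,y,z)\in\R\times\R\times\R^{n-3}$. Let $a$ be a smooth, even, convex function which vanishes on $[-1,1]$ and is positive elsewhere. On $B_3=\{|\zeta|<3\}$ consider, for small $\varepsilon>0$,
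\[
g_\varepsilon=dx^2+J(x)^2dy^2+|dz|^2,\qquad J=1-\varepsilon a .
\]
Since $J''\le0$, the product metric $g_{\varepsilon,\delta}=g_\varepsilon+\delta^{-2}dt^2$ on $B_3\times\R$ has non-negative sectional curvature. Let $c$ be smooth, even and convex, with $c=0$ on $[-\frac12,\frac12]$ and $c(1)>1$. Define
\[
\Psi=(x-t)^2+y^2+|z|^2+\varepsilon^{3/2}t^2+c(t),\qquad\Omega=\{\Psi<1\}.
\]
The closure of $\Omega$ is diffeomorphic to a closed ball. The map $(x,t)\mapsto(-x,-t)$ preserves $\Psi$ and the metric.

\smallskip
\emph{Step 1. Convexity.} The Hessian of $\Psi$ does not depend on $\delta$, and it equals
\[
2(dx-dt)^2+2dy^2+2|dz|^2+(2\varepsilon^{3/2}+c'')dt^2+JJ'\Psi_x\,dy^2-2\frac{J'}J\Psi_y\,dx\,dy .
\]
The last two terms are $O(\varepsilon)\big(dy^2+|dx-dt||dy|+|dt||dy|\big)$. By Young's inequality they are bounded by $dy^2+(dx-dt)^2+O(\varepsilon^2)dt^2$ for small $\varepsilon$. So $\nabla^2\Psi>0$ on $\overline\Omega$, and $\partial\Omega$ is strictly convex.

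\smallskip
\emph{Step 2. Comparison of two sections.} For a ball $D\subset B_3$, let $v_D$, $\lambda_D$ and $\varphi_D>0$ be its torsion function, first eigenvalue and first eigenfunction for $g_\varepsilon$. Let $D_t$ be the section of $\Omega$ at height $t$. We claim that, for a small fixed $\tau\in(0,\frac13)$ and all small $\varepsilon$,
\begin{equation}\label{slices}
\max v_{D_0}<\max v_{D_\tau},\qquad\lambda_{D_0}>\lambda_{D_\tau}.
\end{equation}
The section $D_0$ is the Euclidean unit ball. The section $D_\tau$ is a coordinate ball with center $(\tau,0,0)$ and radius $1+O(\varepsilon^{3/2})$. We rescale it to the concentric unit ball $B$, and we use
\[
\Delta_{g_\varepsilon}=\Delta_0+\varepsilon(-a'\partial_x+2a\,\partial_y^2)+O(\varepsilon^2),
\]
where $\Delta_0$ is the Euclidean Laplacian. We find $v_{D_\tau}=v_0+\varepsilon v_1+O(\varepsilon^{3/2})$, where $v_0$ is the Euclidean torsion function of $B$ and
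\[
-\Delta_0v_1=\frac{(x-\tau)a'(x)-2a(x)}{n-1}\ \text{ in }B,\qquad v_1=0\ \text{ on }\partial B .
\]
The right-hand side vanishes outside the cap $B\cap\{x>1\}$. In the cap $a\le(x-1)a'\le\tau a'$, so the numerator is at least $(1-3\tau)a'>0$. Hence $v_1>0$, which gives the first inequality in \eqref{slices}.

Next, let $\varphi$ be the $L^2$-normalized Euclidean first eigenfunction of $B$. Using it in the Rayleigh quotient we get
\[
\lambda_{D_\tau}\le\lambda_{D_0}-\varepsilon\int_Ba\,\big(\varphi_x^2-\varphi_y^2+|\nabla_z\varphi|^2-\lambda_{D_0}\varphi^2\big)\,d\zeta+O(\varepsilon^{3/2}).
\]
At the pole $(1+\tau,0,0)$ the bracket equals $\varphi_x^2>0$. It is therefore positive in the whole cap when $\tau$ is small. This proves \eqref{slices}. We now fix $\tau$ and $\varepsilon$.

\smallskip
\emph{Step 3. The long tube.} Choose balls $D'\Supset D_0$ and $D''\Subset D_\tau$ with $\max v_{D'}<\max v_{D''}$ and $\lambda_{D'}>\lambda_{D''}$. Choose $\sigma>0$ such that $\bigcup_{|t|\le\sigma}D_t\Subset D'$, and $D''\subset D_t$ for $|t-\tau|\le\sigma$. Fix $\beta>0$ with $\beta^2<\min\{\lambda_{D_\tau},\lambda_{D'}-\lambda_{D''}\}$, and set
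\[
\psi(t)=\cosh(\beta t/\delta)/\cosh(\beta\sigma/\delta).
\]
The functions $\varphi_{D'}\psi(t)$ and $\varphi_{D_\tau}\psi(t-\tau)$ are superharmonic for $g_{\varepsilon,\delta}$, and $\psi(0)\to0$ as $\delta\to0$.

The torsion function $u$ of $\Omega$ is at most $v_{B_3}$. By comparison, for a constant $L$ independent of $\delta$,
\begin{align*}
u&\le v_{D'}+L\varphi_{D'}\psi(t)&&\text{in }\Omega\cap\{|t|<\sigma\},\\
u&\ge v_{D''}-L\varphi_{D_\tau}\psi(t-\tau)&&\text{in }D''\times(\tau-\sigma,\tau+\sigma).
\end{align*}
For small $\delta$ it follows that
\begin{equation}\label{dip}
\max_{\overline\Omega\cap\{t=0\}}u<\max_{\overline\Omega}u .
\end{equation}

Now let $u$ be the first eigenfunction, with $\max u=1$. For small $\delta$ we have
\[
\lambda_1(\Omega)\le\lambda_{D''}+\Big(\frac{\pi\delta}{2\sigma}\Big)^2<\lambda_{D'}-\beta^2 .
\]
So $\varphi_{D'}\psi(t)$ is a positive strict supersolution of the eigenvalue equation in $\Omega\cap\{|t|<\sigma\}$. Hence $u\le L\varphi_{D'}\psi(t)$ there, for a suitable $L$ independent of $\delta$, and \eqref{dip} holds again. We fix such a $\delta$.

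\smallskip
\emph{Step 4. Positive curvature.} Replace the metric by $e^{-2s\Psi}g_{\varepsilon,\delta}$, with $s>0$ small. On a plane with $g_{\varepsilon,\delta}$-orthonormal basis $E_1,E_2$, the new sectional curvature is
\[
e^{2s\Psi}\Big({\rm sec}(E_1,E_2)+s\nabla^2\Psi(E_1,E_1)+s\nabla^2\Psi(E_2,E_2)+O(s^2)\Big)>0 .
\]
By continuity the boundary remains strictly convex, and \eqref{dip} remains true for both functions. Both are invariant under $(x,t)\mapsto(-x,-t)$. So each attains its maximum in $\{t>0\}$ and in $\{t<0\}$.\qed

\section{Some examples}\label{examples}

\subsection{Weighted equations in the plane}
Let $\Omega\subset\R^2$ be smooth, bounded and simply connected, with Euclidean boundary curvature $k_E$. Let $a$ be smooth and positive on $\overline\Omega$. The metric $a(dx^2+dy^2)$ satisfies the hypotheses of Theorem \ref{main} exactly when
\[
\Delta\log a\le0\ \text{ in }\Omega,\qquad2k_E+\partial_\nu\log a\ge0\ \text{ on }\partial\Omega .
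\]
Under these conditions, every positive semi-stable solution of $-\Delta u=a(x,y)f(u)$ with zero boundary values has a unique, non-degenerate critical point. Battaglia, De Regibus and Grossi \cite[Theorem 1.1]{BDG} proved this for $f\equiv1$ and $\Delta\log a=0$.

\subsection{A unique critical point with non-convex level sets}\label{nonconvex}
On the unit disk take the metric $e^{2\varphi}|dx|^2$, where
\[
\varphi(x)=-\frac\varepsilon2\log\big(|x-x_0|^2+\varepsilon^4\big),\qquad x_0=(\tfrac12,0).
\]
Then $K>0$, and $k>0$ for small $\varepsilon$, so Theorem \ref{main} applies. As $\varepsilon\to0$ we have $\varphi\to0$ in $C^{0,1/4}$. Hence the torsion function and the normalized first eigenfunction converge in $C^2$ to the Euclidean ones, which are radial.

The geodesic curvature of a level line is $e^{-\varphi}(k_E+\partial_{\nu_E}\varphi)$, where $k_E$ and $\nu_E$ are its Euclidean curvature and outer normal. At the point $x_0+(\varepsilon^2,0)$ we have $k_E\to2$, while $\partial_{\nu_E}\varphi\sim-1/(2\varepsilon)$. So for small $\varepsilon$ both functions have a non-convex superlevel set. In particular, Theorem \ref{main} cannot be deduced from the concavity of an increasing function of $u$, even for these two problems.

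\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957).

\bibitem{BDG} L. Battaglia, F. De Regibus and M. Grossi, On the shape of solutions to elliptic equations in possibly non convex planar domains, arXiv:2301.08098.

\bibitem{BCN} T. Bourni, J. Clutterbuck, X. H. Nguyen, A. Stancu, G. Wei and V.-M. Wheeler, The vanishing of the fundamental gap of convex domains in $\mathbb H^n$, \emph{Ann. Henri Poincar\'e} 23 (2022).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976).

\bibitem{CC} X. Cabr\'e and S. Chanillo, Stable solutions of semilinear elliptic problems in convex domains, \emph{Selecta Math. (N.S.)} 4 (1998).

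\bibitem{DGM} F. De Regibus, M. Grossi and D. Mukherjee, Uniqueness of the critical point for semi-stable solutions in $\R^2$, \emph{Calc. Var. Partial Differential Equations} 60 (2021).

\bibitem{GG} F. Gladiali and M. Grossi, On the number of critical points of solutions of semilinear equations in $\R^2$, arXiv:1907.09895.

\bibitem{GGP} F. Gladiali, M. Grossi and L. Provenzano, The role of the curvature of a surface in the shape of the solutions to elliptic equations, arXiv:2510.15098.

\bibitem{GP} M. Grossi and L. Provenzano, On the critical points of semi-stable solutions on convex domains of Riemannian surfaces, arXiv:2306.10641.

\bibitem{HW} P. Hartman and A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, \emph{Amer. J. Math.} 75 (1953).

\bibitem{Ka} A. Kasue, A Laplacian comparison theorem and function theoretic properties of a complete Riemannian manifold, \emph{Japan. J. Math.} 8 (1982).

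\bibitem{KN} G. Khan and X. H. Nguyen, Negative curvature constricts the fundamental gap of convex domains, \emph{Ann. Henri Poincar\'e} 25 (2024).

\bibitem{KNTW} G. Khan, X. H. Nguyen, M. Tuerkoen and G. Wei, Log-concavity and fundamental gaps on surfaces of positive curvature, arXiv:2211.06403.

\bibitem{KST} G. Khan, S. Saha and M. Tuerkoen, Concavity properties of solutions of elliptic equations under conformal deformations, \emph{Math. Z.} (2025).

\bibitem{La} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, \emph{Comm. Pure Appl. Math.} 9 (1956).

\bibitem{LW} Y. I. Lee and A. N. Wang, Estimate of $\lambda_2-\lambda_1$ on spheres, \emph{Chinese J. Math.} 15 (1987).

\bibitem{LiW} X. Liang and W. Wang, Transformed convexity for Lane-Emden equations and torsion on spherical domains, arXiv:2610.17012.

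\bibitem{ML} L. G. Makar-Limanov, The solution of the Dirichlet problem for the equation $\Delta u=-1$ in a convex region, \emph{Mat. Zametki} 9 (1971).

\bibitem{Mi} J. Milnor, \emph{Topology from the differentiable viewpoint}, University Press of Virginia, 1965.

\bibitem{Sp} R. Sperb, \emph{Maximum principles and their applications}, Academic Press, 1981.

\bibitem{SZ} P. Sternberg and K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, \emph{Arch. Rational Mech. Anal.} 141 (1998).

\bibitem{ZH} H. Zhang, Arbitrarily many non-degenerate local maxima of first nonzero eigenfunctions on positively curved two-spheres, arXiv:2606.26419.

\bibitem{ZZ} W. Zhang and Q. Zhou, Power convexity of the torsion function on horo-convex domains in hyperbolic space, arXiv:2609.02516.

\bibitem{ZY} Y. R.-Y. Zhang, Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets, arXiv:2607.06031.

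\end{thebibliography}
\end{document}
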